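\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\mm}{\mathbf{m}_{\mathbf{max}}}
\newcommand{\poin}{\mathsf{Poin}}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Points and Betti numbers of Hessenberg varieties]{Points and Betti numbers of Hessenberg varieties by double counting}
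\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escobar, Precup and Shareshian proved that the Poincar\'e polynomial of any type A Hessenberg variety counts the points of a corresponding variety over a finite field. We give a short proof that does not use Tymoczko's affine paving. The conjugates of a suitably ordered Jordan matrix under the unitriangular group form an affine space, and one double count then yields both the number of points and the Betti numbers. We also derive their formula for the Poincar\'e polynomial in codimension one directly from a projection to projective space. Short proofs of their results on irreducibility, singularities and reducedness are included.
\end{abstract}

\maketitle

\section{Introduction}

This note is about Hessenberg varieties in the variety of complete flags. Fix $n\ge2$ and a field $\ff$. Write $B$ for the group of upper triangular matrices in $G=GL_n(\ff)$, and set $\B=G/B$. A \textit{Hessenberg vector} is a weakly increasing map $\m$ from $[n]=\{1,\ldots,n\}$ to itself with $\m(j)\ge j$ for all $j$. It determines the space $H(\m)$ of matrices that vanish in every position $(i,j)$ with $i>\m(j)$. Following De Mari, Procesi and Shayman \cite{DPS}, one attaches to $\x\in\gl_n(\ff)$ the \textit{Hessenberg variety}
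$$
\B(\x,H(\m)):=\{gB\in\B\mid g^{-1}\x g\in H(\m)\}.
$$
When $\ff=\ff_q$ we denote this finite set by $\B_q(\x,H(\m))$. For a complex variety $Z$ we put $\poin(Z;t):=\sum_k\dim H^k(Z;\C)\,t^k$.

Our purpose is to simplify the proofs in the paper \cite{EPS} of Escobar, Precup and Shareshian. The six results below are theirs, up to small refinements, and carry their numbering. The principal ones are Theorem~\ref{qcount}, which holds in every codimension, and the formula in Theorem~\ref{poinpoly}. The first refers to Tymoczko's \textit{highest form and permuted Jordan form} (HFPJF), a reordering of the Jordan form recalled in Section~\ref{prelim}.

\begin{THM}[The point count]\label{qcount}
Let $\x$ be an integer matrix in HFPJF with diagonal entries $c_1,\ldots,c_n$. Let $q$ be a power of a prime $p$ that divides no nonzero difference $c_i-c_j$, and let $\bar\x$ be the reduction of $\x$ modulo $p$. For every Hessenberg vector $\m$, the complex variety $\B(\x,H(\m))$ has no odd cohomology, and
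$$
|\B_q(\bar\x,H(\m))|=\poin(\B(\x,H(\m));q^{1/2}).
$$
In particular, this holds for every prime $q=p>2\max_i|c_i|$.
\end{THM}

The proof also shows that the Poincar\'e polynomial is unchanged when the distinct eigenvalues of a complex matrix are replaced by distinct integers. So the theorem computes the Betti numbers of every $\B(\x,H(\m))$.

The argument in \cite{EPS} has two halves. Over $\C$ it quotes Tymoczko's affine paving \cite[Theorem 6.1]{Tym}. Over $\ff_p$ it repeats her construction: each Schubert cell is factored into row subgroups, the consistency and rank of a linear system are determined for each row, and the solutions are assembled into a tower of trivial bundles. Abreu, Nigro and Ram \cite{ANR} have since expressed the number of points, for any operator over $\ff_q$, through chromatic quasisymmetric functions. Their comparison with Betti numbers again uses Tymoczko's paving.

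In Section~\ref{qcproof.sec} we replace both halves by one argument. Let $\OO$ be the orbit of $\x$ under conjugation by upper unitriangular matrices. We show that $\OO$ is obtained from $\x$ by letting certain zero entries vary freely. This step involves neither $\m$ nor the flag variety. Now let $C_w$ be a Schubert cell and $H=H(\m)$. Sorting the pairs $(\y,gB)\in\OO\times C_w$ with $g^{-1}\y g\in H$ by either coordinate gives
\begin{equation}\label{double}
\OO\times\bigl(C_w\cap\B(\x,H)\bigr)\;\cong\;\bigl(\OO\cap\dot wH\dot w^{-1}\bigr)\times C_w .
\end{equation}
The right side is visibly empty or an affine space. The factor $\OO$ cancels from point counts and from compactly supported cohomology, and Theorem~\ref{qcount} follows.

The ingredients have precedents. The normal form is Tymoczko's, and Lemma~\ref{orbit}(1) is a version of her observation that unitriangular conjugation preserves pivots \cite[Proposition 4.6]{Tym}; see also her thesis \cite{Thesis}. The description of $\OO$ is classical when $\x$ is diagonal or regular nilpotent. Orbits that are dense in a linear space were used to study intersections with Schubert cells by De Concini, Lusztig and Procesi \cite{DLP} and by Precup \cite{Precup}. Our contribution is the route to Theorem~\ref{qcount} through \eqref{double}.

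We turn to codimension one, that is, to the Hessenberg vector
$$
\mm:=(n-1,n,\ldots,n).
$$
Write $[k]_t=1+t+\cdots+t^{k-1}$ and $[k]_t!=[1]_t\cdots[k]_t$, with $[0]_t=0$ and $[0]_t!=1$.

\begin{PROP}\label{eigenlines}
Let $k$ be the number of lines in $\ff_q^n$ that are stable under $\y\in\gl_n(\ff_q)$. Then
$$
|\B_q(\y,H(\mm))|=[n-2]_q!\,\bigl([n]_q[n-2]_q+kq^{n-2}\bigr).
$$
\end{PROP}

\begin{THM}\label{poinpoly}
Let $d_1,\ldots,d_s$ be the dimensions of the eigenspaces of $\x\in\gl_n(\C)$. Then
$$
\poin(\B(\x,H(\mm));t)=[n-2]_{t^2}!\,\Bigl([n]_{t^2}[n-2]_{t^2}+t^{2n-4}\sum_{j=1}^s[d_j]_{t^2}\Bigr).
$$
\end{THM}

In \cite{EPS}, Proposition~\ref{eigenlines} is proved by sorting flags according to their line, and Theorem~\ref{poinpoly} is then deduced through Theorem~\ref{qcount}. In Section~\ref{counting.sec} we apply their sorting to cohomology itself. The resulting proof takes two paragraphs and needs no paving, normal form or finite field. For regular semisimple elements, a codimension one formula in all Lie types was recently given by Brosnan, Hong and Lee \cite{BHL}.

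The remaining statements concern the geometry of $\B(\x,H(\mm))$ for $\x\in\gl_n(\C)$.

\begin{THM}\label{irreducible}
Let $n\ge3$. If $\x$ is the sum of a scalar matrix and a matrix of rank one, then $\B(\x,H(\mm))$ has two irreducible components. Otherwise it is irreducible.
\end{THM}

\begin{THM}\label{singular}
Let $\x$ be nonscalar. The scheme $\B(\x,H(\mm))$ is singular exactly at the flags $V_\bullet$ such that $V_1\subseteq\ker(\x-\lambda)$ and $\Ima(\x-\lambda)\subseteq V_{n-1}$ for some $\lambda\in\C$. These flags lie in $\B(\x,H((1,n-1,\ldots,n-1,n)))$, and they exhaust it when $\x$ is nilpotent.
\end{THM}

\begin{THM}\label{reduced}
When $n\ge3$, every $\B(\x,H(\mm))$ is a reduced scheme.
\end{THM}

We have made two necessary hypotheses explicit. For scalar $\x$ the variety is $\B$, which is smooth, and for $n=2$ and $\x$ nilpotent of rank one the scheme is a double point.

These three theorems are proved in \cite{EPS} by expanding determinants on affine patches, together with Theorem~\ref{poinpoly} for irreducibility and an inductively chosen term order for reducedness. We pass instead to a divisor in the variety of incident lines and hyperplanes. The corresponding statements for such divisors were obtained by Bansal, Sarkar and Vats \cite[Theorem B]{BSV}, and we include Sections~\ref{singular.sec} and~\ref{reduced.sec} for completeness. The Jacobian computation and the rank one factorization there agree with theirs. Where they use the Picard group, we count dimensions. We do not revisit the application to Schubert varieties in \cite[Corollary 7]{EPS}.

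\section{Notation and preliminaries}\label{prelim}

This section lists the standard facts that we use. None of the proofs below depends on an earlier theorem about Hessenberg varieties.

\subsection{Flags and Schubert cells}
Let $e_1,\ldots,e_n$ be the standard basis of $\ff^n$ and let $E_j$ be the span of $e_1,\ldots,e_j$. We set $e_0=0$ and $E_0=0$, and abbreviate $\x-cI_n$ to $\x-c$. The coset $gB$ corresponds to the flag $V_\bullet$ with $V_j=gE_j$. It lies in $\B(\x,H(\m))$ exactly when $\x V_j\subseteq V_{\m(j)}$ for all $j$. By definition,
\begin{equation}\label{translate}
\B(g\x g^{-1},H(\m))=g\,\B(\x,H(\m))\qquad(g\in G).
\end{equation}

Let $U$ be the group of upper unitriangular matrices. For $w\in S_n$, let $\dot w$ be the matrix with $\dot we_j=e_{w(j)}$. Let $U_w$ be the subgroup of those $u\in U$ with $u_{ij}=0$ whenever $w^{-1}(i)<w^{-1}(j)$. It is an affine space whose dimension is the length $\ell(w)$. By the Bruhat decomposition, $\B$ is the disjoint union of the $U$-orbits $C_w=U\dot wB/B$, and $u\mapsto u\dot wB$ is an isomorphism $U_w\to C_w$. For each $k$, the union of the $C_w$ with $\ell(w)\le k$ is closed.

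\subsection{The normal form}\label{normal}
We work with matrices $\x$ given by
$$
\x e_j=c_je_j+e_{\rho(j)},\qquad c_j\in\ff,\quad 0\le\rho(j)<j,
$$
subject to three conditions.
\begin{enumerate}
\item[(N1)] Each level set of $j\mapsto c_j$ is an interval, called a \textit{block}.
\item[(N2)] If $\rho(j)\ne0$, then $\rho(j)$ lies in the block of $j$.
\item[(N3)] If $i<j$ lie in the same block and $\rho(i)\neq0$, then $\rho(i)<\rho(j)$.
\end{enumerate}
No nonzero value is taken twice by $\rho$. Hence $[n]$ is partitioned into \textit{chains} $j,\rho(j),\ldots,\rho^{h-1}(j)$, where $j$ is not a value of $\rho$ and $\rho^h(j)=0$. These index the Jordan chains of $\x$.

The matrices in HFPJF are the following special case. For each eigenvalue in turn, draw the Young diagram whose row lengths are the lengths of its Jordan chains. Number the boxes with the next unused indices, taking the columns from left to right and each column from the bottom up. Let $\rho(j)$ be the left neighbor of $j$, or $0$ if there is none. Condition (N3) holds because moving two boxes one step left preserves their order. Every complex matrix is conjugate to one in HFPJF.

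\subsection{Cohomology}
Complex varieties carry the classical topology, and coefficients are in $\C$. We use four textbook facts; see \cite{Dimca,Hatcher}.
\begin{enumerate}
\item[(C1)] $H_c^{k+2N}(\C^N\times Z)\cong H^k_c(Z)$, by the K\"unneth formula.
\item[(C2)] If $Z'\subseteq Z$ is closed and $H^*_c(Z')$ and $H_c^*(Z\setminus Z')$ vanish in odd degrees, then $H_c^*(Z)\cong H_c^*(Z')\oplus H^*_c(Z\setminus Z')$, by the long exact sequence.
\item[(C3)] If $X\to Y$ is the bundle of complete flags in a vector bundle of rank $k$, then $\poin(X;t)=[k]_{t^2}!\,\poin(Y;t)$, by the Leray--Hirsch theorem.
\item[(C4)] If $\pi:Y\to Z$ is proper, the stalk of $R^b\pi_*\C$ at $z$ is $H^b(\pi^{-1}(z))$. The Leray spectral sequence has second page $H^a(Z;R^b\pi_*\C)$ and converges to $H^{a+b}(Y)$.
\end{enumerate}

\subsection{Lines and hyperplanes}\label{incidence}
This subsection sets the notation for Sections~\ref{counting.sec}--\ref{reduced.sec}. Let $\x\in\gl_n(\C)$ and $X=\B(\x,H(\mm))$. As a scheme, $X$ is defined by the single equation $(g^{-1}\x g)_{n1}=0$. By Cramer's rule, this agrees up to a unit with the determinantal equation used in \cite{EPS}. If $v$ is the first column of $g$ and $\varphi$ is the last row of $g^{-1}$, then $V_1=\C v$, $V_{n-1}=\ker\varphi$, and the equation reads $\varphi(\x v)=0$.

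Let $\PP$ and $\PP^\vee$ be the projective spaces of lines in $\C^n$ and in its dual. Define
$$
\II:=\{([v],[\varphi])\in\PP\times\PP^\vee\mid\varphi(v)=0\},\qquad
Y:=\{([v],[\varphi])\in\II\mid\varphi(\x v)=0\},
$$
with the scheme structures given by these equations. Each projection makes $\II$ a $\PP^{n-2}$-bundle, so $\II$ is smooth and irreducible of dimension $2n-3$. The map $V_\bullet\mapsto(V_1,V_{n-1})$ makes $\B$ the bundle of complete flags in $V_{n-1}/V_1$ over $\II$, and $X$ is its restriction to $Y$. This bundle is Zariski locally trivial with smooth irreducible fiber. Therefore $X$ is reduced if and only if $Y$ is, and the components and singular locus of $X$ are the preimages of those of $Y$.

Let $\pi:Y\to\PP$ be the first projection and let
$$
\Sigma\cong\PP^{d_1-1}\sqcup\cdots\sqcup\PP^{d_s-1}
$$
be the closed subset of $\PP$ consisting of the $\x$-stable lines. The fiber of $\pi$ over $[v]$ is the linear subspace of $\PP^\vee$ annihilating $v$ and $\x v$. So
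\begin{equation}\label{fibers}
\pi^{-1}([v])\cong\begin{cases}\PP^{n-2}&\text{if }[v]\in\Sigma,\\ \PP^{n-3}&\text{if }[v]\notin\Sigma,\end{cases}
\end{equation}
where $\PP^{-1}=\emptyset$. If $\x$ is not scalar then $\Sigma\ne\PP$, so $Y\neq\II$ and $Y$ is an effective divisor on $\II$.

\section{Proof of the point count}\label{qcproof.sec}

Let $\ff$ be any field and let $\x$ be as in Section~\ref{normal}. Write $a(j)$ for the number of indices that precede the block of $j$, and set
$$
r(j):=\begin{cases}\rho(j)-1&\text{if }\rho(j)\ne0,\\ a(j)&\text{if }\rho(j)=0.\end{cases}
$$
Then $a(j)\le r(j)<j$, and $\x$ vanishes at all positions in $\Phi:=\{(i,j)\mid 1\le i\le r(j)\}$. Let $\OO\cong\A^{|\Phi|}$ be the space of matrices that agree with $\x$ outside $\Phi$. Equivalently,
$$
\OO=\{\y\in\gl_n(\ff)\mid(\y-c_j)e_j\in e_{\rho(j)}+E_{r(j)}\text{ for all }j\in[n]\}.
$$
Each $\y\in\OO$ is upper triangular with diagonal $c_1,\ldots,c_n$.

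\begin{example}
Take Jordan chains of lengths $3$ and $1$ for the eigenvalue $0$, and one of length $1$ for the eigenvalue $2$. In HFPJF we have $\rho=(0,0,2,3,0)$ and $r=(0,0,1,2,4)$. Thus $\OO$ consists of the matrices
$$
\begin{bmatrix}0&0&*&*&*\\0&0&1&*&*\\0&0&0&1&*\\0&0&0&0&*\\0&0&0&0&2\end{bmatrix},
$$
and $\x$ is the one in which every star is zero.
\end{example}

The next lemma says that $\OO$ is the $U$-orbit of $\x$.

\begin{lemma}\label{orbit}
\leavevmode
\begin{enumerate}
\item The space $\OO$ is stable under conjugation by $U$.
\item There is a polynomial map $\sigma:\OO\to U$ with $\y=\sigma(\y)\,\x\,\sigma(\y)^{-1}$ for all $\y\in\OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\y\in\OO$. Both parts come from the inclusion
\begin{equation}\label{step}
(\y-c_j)(e_j+E_{j-1})\subseteq e_{\rho(j)}+E_{r(j)}\qquad(j\in[n]).
\end{equation}
To prove it we must check that $(\y-c_j)e_i\in E_{r(j)}$ for $i<j$. If $i$ lies in an earlier block, or lies in the block of $j$ and has $\rho(i)=0$, this vector is in $E_{a(j)}$. Otherwise it is in $E_{\rho(i)}$, and $\rho(i)\le\rho(j)-1=r(j)$ by (N3).

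(1) The set $e_{\rho(j)}+E_{r(j)}$ has the form $e_k+E_{k-1}$ or $E_k$, so $U$ preserves it. For $u\in U$ we have $ue_j\in e_j+E_{j-1}$, so \eqref{step} puts $u^{-1}(\y-c_j)ue_j$ in this set. Hence $u^{-1}\y u\in\OO$.

(2) We write down a Jordan basis for $\y$. Given a chain $j,\rho(j),\ldots,\rho^{h-1}(j)$, put $c=c_j$, $a=a(j)$, and
$$
f(t):=\prod_{i=1}^{a}\frac{t-c_i}{c-c_i},\qquad v_{\rho^k(j)}:=f(\y)(\y-c)^ke_j\quad(0\le k<h).
$$
Doing this for every chain defines $v_1,\ldots,v_n$ as polynomial functions of $\y$. Set $v_0=0$.

Let $i=\rho^k(j)$ with $k<h$. Repeated use of \eqref{step} gives $(\y-c)^ke_j\in e_i+E_{i-1}$ and $(\y-c)^he_j\in E_a$. The matrix $f(\y)$ is upper triangular with $(i,i)$ entry $f(c)=1$, and it annihilates $E_a$ by the Cayley--Hamilton theorem for $\y|_{E_a}$. Therefore
$$
v_i\in e_i+E_{i-1}\qquad\text{and}\qquad\y v_i=c_iv_i+v_{\rho(i)}\qquad(i\in[n]).
$$
So $\sigma(\y):=[v_1|\cdots|v_n]$ lies in $U$ and satisfies $\y\sigma(\y)=\sigma(\y)\x$.
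\end{proof}

Now fix $H=H(\m)$. For $w\in S_n$, the space $H_w:=\dot wH\dot w^{-1}$ consists of the matrices that vanish on
$$
R_w:=\{(i,j)\in[n]\times[n]\mid w^{-1}(i)>\m(w^{-1}(j))\}.
$$
Call $w$ \textit{admissible} if $\x\in H_w$. Since $R_w$ avoids the diagonal, this means that $R_w$ contains no pair $(\rho(j),j)$. Put
$$
\delta_w:=\ell(w)-|\Phi\cap R_w|.
$$
Admissibility and $\delta_w$ depend only on $w$, $\m$, $\rho$ and the blocks. They do not depend on the field or on the values of the eigenvalues.

\begin{theorem}\label{cells}
Let $Z_w=C_w\cap\B(\x,H)$. If $w$ is not admissible, then $Z_w$ is empty. If $w$ is admissible, there is an isomorphism $\A^{|\Phi|}\times Z_w\cong\A^{|\Phi|+\delta_w}$ defined over $\ff$.
\end{theorem}

\begin{proof}
Consider
$$
T:=\{(\y,u)\in\OO\times U_w\mid u\dot wB\in\B(\y,H)\}=\{(\y,u)\in\OO\times U_w\mid u^{-1}\y u\in H_w\}.
$$
As $U$ preserves $C_w$, the map $(\y,u)\mapsto(\y,\sigma(\y)^{-1}u\dot wB)$ is an isomorphism $\OO\times U_w\to\OO\times C_w$. By Lemma~\ref{orbit}(2) and \eqref{translate}, it carries $T$ onto $\OO\times Z_w$. By Lemma~\ref{orbit}(1), the map $(\y,u)\mapsto(u^{-1}\y u,u)$ is an automorphism of $\OO\times U_w$, and it carries $T$ onto $(\OO\cap H_w)\times U_w$. This proves \eqref{double}.

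The matrices in $\OO$ share all the nonzero entries of $\x$, so $\OO\cap H_w$ is empty unless $\x\in H_w$. If $\x\in H_w$, then $\OO\cap H_w$ is the affine space whose coordinates are the entries in $\Phi\setminus R_w$. Finally, $|\Phi\setminus R_w|+\ell(w)=|\Phi|+\delta_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{qcount}]
First take $\ff=\C$. For admissible $w$, Theorem~\ref{cells} and (C1) show that $H_c^*(Z_w)$ is one-dimensional and lies in degree $2\delta_w$. Adding the pieces $Z_w$ in order of increasing length and applying (C2) to the compact space $\B(\x,H)$, we get
$$
\poin(\B(\x,H);t)=\sum_{w\text{ admissible}}t^{2\delta_w}.
$$
Next take $\ff=\ff_q$. By the hypothesis on $p$, the matrix $\bar\x$ has the same blocks and the same $\rho$ as $\x$, hence the same admissible permutations and the same $\delta_w$. Counting points in Theorem~\ref{cells} and dividing by $q^{|\Phi|}$ gives
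\[
|\B_q(\bar\x,H)|=\sum_{w\text{ admissible}}q^{\delta_w}.\qedhere
\]
\end{proof}

\begin{remark}
It is shown in \cite{Tym} and \cite[Section 3]{EPS} that a nonempty $Z_w$ is itself an affine space. Theorem~\ref{qcount} does not need this, but it can be recovered by carrying out Tymoczko's elimination in one step.

Let $w$ be admissible and write the points of $C_w$ as $u^{-1}\dot wB$ with $u\in U_w$. Since $u\x u^{-1}\in\OO$, the equations of $Z_w$ are $(u\x u^{-1})_{ij}=0$ for $(i,j)\in\Phi\cap R_w$. With the convention $u_{i,0}=0$,
$$
(u\x u^{-1})_{ij}=\bigl(u(\x-c_i)u^{-1}\bigr)_{ij}=\sum_{i<l\le j}\bigl((c_l-c_i)u_{il}+u_{i,\rho(l)}\bigr)(u^{-1})_{lj}.
$$
Here $(u^{-1})_{lj}$ involves only rows of $u$ below row $i$. Order the entries of $u$ by rows from the bottom up, and from left to right within a row. Up to a polynomial in earlier entries, the sum is $(c_j-c_i)u_{ij}$ if $c_i\ne c_j$. If $c_i=c_j$, then $i<\rho(j)$, and by (N1) and (N3) the sum is $u_{i,\rho(j)}$ up to such a polynomial. Distinct equations have distinct leading entries. These entries are coordinates on $U_w$, because $w^{-1}(i)$ exceeds $\m(w^{-1}(j))$, which is at least $w^{-1}(j)$ and, in the second case, at least $w^{-1}(\rho(j))$. Solving for them in order gives $Z_w\cong\A^{\delta_w}$ over any field.
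\end{remark}

\section{Proofs of Proposition \ref{eigenlines} and Theorem \ref{poinpoly}}\label{counting.sec}

The rest of the paper is independent of Section~\ref{qcproof.sec}. We use the notation of Section~\ref{incidence}.

\begin{proof}[Proof of Proposition~\ref{eigenlines}]
This is the count made in \cite{EPS}. The description \eqref{fibers} is valid over $\ff_q$, so the number of possible pairs $(V_1,V_{n-1})$ is
$$
k[n-1]_q+([n]_q-k)[n-2]_q=[n]_q[n-2]_q+kq^{n-2}.
$$
Each pair extends to $[n-2]_q!$ complete flags.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poinpoly}]
Let $\zeta\in H^2(Y)$ be the pullback of the hyperplane class of $\PP^\vee$. Each fiber of $\pi$ is a linear subspace of $\PP^\vee$, so its cohomology is spanned by the powers of $\zeta$. By (C4), the odd direct images of $\C$ vanish, and the map from the constant sheaf $\C_\PP$ to $R^{2i}\pi_*\C$ defined by $\zeta^i$ is surjective. Reading off the stalks from \eqref{fibers}, we find
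$$
R^{2i}\pi_*\C\cong\begin{cases}\C_\PP&\text{if }0\le i\le n-3,\\ \C_\Sigma&\text{if }i=n-2,\\ 0&\text{if }i>n-2,\end{cases}
$$
where $\C_\Sigma$ is the constant sheaf on the closed set $\Sigma$, extended by zero.

Neither $\PP$ nor $\Sigma$ has odd cohomology. So the second page of the Leray spectral sequence lies in even total degrees, and all differentials vanish. Hence
$$
\poin(Y;t)=[n-2]_{t^2}\,\poin(\PP;t)+t^{2n-4}\,\poin(\Sigma;t)=[n-2]_{t^2}[n]_{t^2}+t^{2n-4}\sum_{j=1}^s[d_j]_{t^2}.
$$
By (C3), multiplying by $[n-2]_{t^2}!$ gives $\poin(X;t)$.
\end{proof}

\section{Proof of Theorem \ref{singular}}\label{singular.sec}

As $\x$ is not scalar, the two equations $\varphi(v)=0$ and $\varphi(\x v)=0$ cut out $Y$ in codimension two. Their differentials at $(v,\varphi)$ are
$$
(v',\varphi')\mapsto\varphi(v')+\varphi'(v)\qquad\text{and}\qquad(v',\varphi')\mapsto\varphi(\x v')+\varphi'(\x v).
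$$
The first is nonzero. By the Jacobian criterion, $Y$ is singular at $([v],[\varphi])$ exactly when the second is a multiple of the first, that is, when $\x v=\lambda v$ and $\varphi\x=\lambda\varphi$ for some $\lambda\in\C$. Any point of $\II$ satisfying these conditions lies in $Y$. This proves the first assertion.

A flag lies in $\B(\x,H((1,n-1,\ldots,n-1,n)))$ exactly when $V_1$ and $V_{n-1}$ are $\x$-stable, that is, when $\x v=\lambda v$ and $\varphi\x=\mu\varphi$ for some eigenvalues $\lambda,\mu$ of $\x$. The singular flags are those with $\lambda=\mu$, and this is automatic when $\x$ is nilpotent.\qed

\section{Proofs of Theorems \ref{irreducible} and \ref{reduced}}\label{reduced.sec}

Let $n\ge3$. If $\x$ is scalar, then $X=\B$ is reduced and irreducible. Otherwise $Y$ is an effective divisor on the smooth variety $\II$. Its components then all have dimension $2n-4$, and it is reduced as soon as each of them has multiplicity one.

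Suppose first that no $\x-\lambda$ has rank one, so that every $d_j\le n-2$. By \eqref{fibers},
$$
\dim\pi^{-1}(\Sigma)\le(n-3)+(n-2)<2n-4,
$$
so every component of $Y$ meets $\pi^{-1}(\PP\setminus\Sigma)$. Over $\PP\setminus\Sigma$, the equations $\varphi(v)=\varphi(\x v)=0$ are independent linear conditions on $\varphi$. The open subscheme $\pi^{-1}(\PP\setminus\Sigma)$ is therefore a $\PP^{n-3}$-bundle over $\PP\setminus\Sigma$, and so is smooth and irreducible. Thus $Y$ has one component, of multiplicity one.

Suppose now that $\x-\lambda$ has rank one, say $(\x-\lambda)v=\alpha(v)b$ for a nonzero linear form $\alpha$ and a nonzero vector $b$. On $\II$ we have $\varphi(\x v)=\alpha(v)\varphi(b)$. So $Y=D_1+D_2$, where $D_1$ is defined by $\alpha(v)=0$ and $D_2$ by $\varphi(b)=0$. Each $D_i$ is a $\PP^{n-2}$-bundle over a hyperplane of $\PP$ or $\PP^\vee$, so it is smooth and irreducible. Since $n\ge3$, every line lies in a hyperplane containing $b$. Hence $D_2$ maps onto $\PP$, whereas $D_1$ does not. Thus $Y$ has two distinct components, each of multiplicity one.

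By Section~\ref{incidence}, the same conclusions hold for $X$, and both theorems follow.\qed

\end{document}
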